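\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{Zero distribution of multiple orthogonal polynomials of Jacobi-Pi\~neiro and Laguerre type for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic zero distribution of the multiple orthogonal polynomials for the measures $x^{\alpha_j}d\mu(x)$, where $\mu$ is any regular measure on $[0,1]$ or a measure with exponential decay on $[0,\infty)$. The multi-index, the parameters and the number of weights may all vary with the degree. If $\mu$ is not carried by a set of capacity zero, then regularity is necessary and sufficient for the limit that Neuschel and Van Assche obtained for Jacobi-Pi\~neiro polynomials. For fixed weights with a mass density condition we prove the rate of convergence $(\log N)^2/N$, uniformly over all multi-indices of size $N$, and we show that this rate is optimal.
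\end{abstract}

\section{Introduction and main results}

This paper is about the zeros of two classes of multiple orthogonal polynomials, which contain the Jacobi-Pi\~neiro polynomials and the multiple Laguerre polynomials of the first kind. Throughout, $\mu$ is a finite positive measure on $(0,\infty)$ with infinite support and finite moments. Let $\alpha_1,\ldots,\alpha_r\geq 0$ with $\alpha_i-\alpha_j\notin\mathbb{Z}$ for $i\neq j$. For a multi-index $\vec n\in\mathbb{N}^r$ of size $N=n_1+\cdots+n_r$ we denote by $P_{\vec n}$ the monic polynomial of degree $N$ with
\[ \int P_{\vec n}(x)\,x^{k+\alpha_j}\,d\mu(x)=0,\qquad 0\leq k\leq n_j-1,\quad 1\leq j\leq r. \]
The two classical families belong to $x^\alpha(1-x)^\beta dx$ on $[0,1]$ and to $x^\alpha e^{-x}dx$ on $[0,\infty)$, with $\alpha,\beta>-1$. A common power of $x$ can be moved into $\mu$, so $\alpha_j\geq0$ is no restriction.

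Neuschel and Van Assche \cite{NVA} found the asymptotic zero distribution of both classical families for the diagonal multi-indices $n\vec 1=(n,\ldots,n)$; the case $r=2$ is in \cite{CCVA}. For Jacobi-Pi\~neiro polynomials the limit is the distribution of
\[ x=\frac{r^r}{(r+1)^{r+1}}\,\frac{\bigl(\sin(r+1)\varphi\bigr)^{r+1}}{\sin\varphi\,(\sin r\varphi)^r},\qquad \varphi\ \text{uniform on}\ \Bigl(0,\frac{\pi}{r+1}\Bigr). \]
Its density $v_r$ is positive and continuous on $(0,1)$ and is $\mathcal{O}\bigl(x^{-r/(r+1)}(1-x)^{-1/2}\bigr)$. Mart\'inez-Finkelshtein, Morales and Perales \cite{MMP} treated rays $n_j/N\to q_j$ and linearly growing parameters by finite free convolution. Van Assche \cite{VA} derived such limits from the asymptotics of the coefficients, and Kalmykov, Lysov and Shukla \cite{KLS} obtained strong asymptotics for two Jacobi weights. In these papers $r$ is fixed and the weights are explicit.

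For $r=1$ much more is known. The arcsine law holds for every regular measure, there is a converse \cite{StahlTotik,Simon}, and there are discrepancy bounds \cite{ErdosTuran,Blatt,BlattMhaskar,Totik}. We prove results of all three kinds for every $r$.

It is convenient to record only the exponents. For a set $\Lambda=\{\lambda_1<\cdots<\lambda_N\}\subset[0,\infty)$, let $P_\Lambda$ be the monic polynomial of degree $N$ with
\begin{equation}\label{orth}
 \int P_\Lambda(x)\,x^\lambda\,d\mu(x)=0,\qquad\lambda\in\Lambda,
\end{equation}
and put $\rho_\Lambda=\frac1N\sum_{k}\delta_{\lambda_k/N}$. Thus $P_{\vec n}=P_\Lambda$ for $\Lambda=\{\alpha_j+k:0\leq k<n_j,\ 1\leq j\leq r\}$. The zeros $x_{1,N}<\cdots<x_{N,N}$ of $P_\Lambda$ are positive (Section \ref{sec:interlace}).

For a measure on $[0,1]$, let $\pi_n$ be the minimum of $\int p^2d\mu$ over the monic polynomials of degree $n$. The measure is \emph{regular on} $[0,1]$ if $\pi_n^{1/n}\to1/16$. By \cite[Thm.~3.2.3]{StahlTotik} this is equivalent to
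\begin{equation}\label{BM}
 \max_{[0,1]}p^2\leq e^{o(n)}\int p^2\,d\mu,\qquad\deg p\leq n.
\end{equation}
It holds, for example, when $\mu'>0$ almost everywhere. Our first two results are proved in Section \ref{sec:limit}. In both, $N$ may tend to infinity along any sequence.

\begin{theorem}\label{thm:J}
Let $\mu$ be regular on $[0,1]$ and let $\Lambda_N$ be arbitrary sets of $N$ exponents. The measures $\frac1N\sum_k\delta_{x_{k,N}}$ converge weakly if and only if $\rho_{\Lambda_N}$ converges weakly on $[0,\infty]$. The two limits $\nu$ and $\rho$ determine each other as follows: for every $t>0$, the number $u=\int\frac{t}{t+x}\,d\nu(x)$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eqJ}
 t=\frac{u}{1-u}\exp\left(-\int\frac{d\rho(\lambda)}{u+\lambda}\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:L}
Let $\mu$ satisfy
\begin{equation}\label{tail}
 \lim_{x\to\infty}\frac1x\log\mu([x,x+h])=-1\qquad\text{for every }h>0,
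\end{equation}
and let $\rho_{\Lambda_N}$ converge weakly to a probability measure $\rho$ on $[0,\infty)$. Then $\frac1N\sum_k\delta_{x_{k,N}/N}$ converges weakly to a probability measure $\nu$ on $[0,\infty)$. For every $t>0$, the number $u=t+\int\frac{t}{t+x}\,d\nu(x)$ is the unique positive solution of
\begin{equation}\label{eqL}
 t=u\exp\left(-\int\frac{d\rho(\lambda)}{u+\lambda}\right).
\end{equation}
\end{theorem}

If $r$ is fixed, $n_j/N\to q_j$ and $\alpha_j/N\to a_j$, then $\rho$ is the sum of the Lebesgue measures on the intervals $[a_j,a_j+q_j]$, and the exponential in \eqref{eqJ} and \eqref{eqL} equals
\begin{equation}\label{ray}
 \prod_{j=1}^r\frac{u+a_j}{u+a_j+q_j}.
\end{equation}
So the limits found for the two classical families in \cite{NVA,MMP,VA} hold for all our measures. If instead $r\to\infty$ on the diagonal, with bounded parameters, then $\rho=\delta_0$ and \eqref{eqJ} reads $t=ue^{-1/u}/(1-u)$. This is the equation of Lubinsky and Sidi \cite{LS94} for polynomials biorthogonal to the powers of $\log x$.

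Some other earlier results are close to Theorem \ref{thm:J}. Exponents in arithmetic progression were treated by potential theory in \cite{LSS} for Lebesgue measure, and in \cite{BLTW} for the associated ensembles under a mass density condition. Zero asymptotics for Nikishin systems with general measures are in \cite{GRS,FLLS}. There consecutive intervals are compact and disjoint, whereas the weights $x^{\alpha_j}$ lead to half-lines that touch. An equivalence between the convergence of zeros and of exponents was proved in \cite{LS08} for an explicit family biorthogonal to exponentials.

In Section \ref{sec:converse} we show that regularity is the right hypothesis.

\begin{theorem}\label{thm:converse}
Fix $r$ and $\alpha_1,\ldots,\alpha_r$. Let $\mu$ be a measure on $[0,1]$ that is not carried by a Borel set of logarithmic capacity zero. Then the zeros of $P_{n\vec1}$ have the asymptotic density $v_r$ if and only if $\mu$ is regular on $[0,1]$.
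\end{theorem}

In particular, this identifies all weight functions that can replace $(1-x)^\beta$ in \cite[Thm.~1.1]{NVA}. The capacity condition cannot be omitted (Section \ref{sec:remarks}).

For the rate of convergence we assume one of the following conditions, with positive constants $c,C,\kappa$:
\begin{itemize}
\item[(J)] $\mu$ lives on $[0,1]$ and $\mu(I)\geq c|I|^\kappa$ for every interval $I\subset[0,1]$;
\item[(L)] $c\,h^\kappa(1+x)^{-\kappa}\leq e^x\mu([x,x+h])\leq C(1+x)^\kappa$ for $x\geq0$ and $0<h\leq1$.
\end{itemize}
They hold for the classical weights. Condition (J) implies \eqref{BM} by Markov's inequality, and (L) implies \eqref{tail}. Let $\nu_{\vec n}$ be the measure $\nu$ of Theorem \ref{thm:J} or \ref{thm:L} that corresponds to \eqref{ray} with $a_j=0$ and $q_j=n_j/N$. Put
\[ F_{\vec n}(x)=N\nu_{\vec n}([0,x])\ \text{ under (J)},\qquad F_{\vec n}(x)=N\nu_{\vec n}([0,x/N])\ \text{ under (L)}, \]
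and let $Z_{\vec n}(x)$ be the number of zeros of $P_{\vec n}$ in $[0,x]$. The following bound is proved in Section \ref{sec:rate}.

\begin{theorem}\label{thm:rate}
Assume \textup{(J)} or \textup{(L)}. There is a constant $C$, depending only on $\mu$ and $r$, such that for every $\vec n\in\mathbb{N}^r$ of size $N\geq2$
\[ \sup_{x\geq0}|Z_{\vec n}(x)-F_{\vec n}(x)|\leq C(\log N)^2+\max_j\alpha_j. \]
\end{theorem}

Hence both limit theorems of \cite{NVA} hold with error $\mathcal{O}((\log n)^2/n)$ for test functions of bounded variation. For $r=1$, bounds of this order go back to Blatt \cite{Blatt}. In Section \ref{sec:sharp} we show that the order is attained for every $r$.

\begin{theorem}\label{thm:sharp}
Fix $r$ and $\alpha_1,\ldots,\alpha_r$. Let $\mu$ have density $1$ on $[0,\frac12]$ and $(x-\frac12)^a$ on $(\frac12,1]$, so that \textup{(J)} holds. If $a$ is large enough, then
\[ \liminf_{n\to\infty}\frac{1}{(\log n)^2}\sup_{0\leq x\leq1}\left|Z_{n\vec1}(x)-rn\int_0^xv_r(t)\,dt\right|>0. \]
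\end{theorem}

We use three classical inequalities for a polynomial $p$ of degree at most $n$ and a compact interval $J$ (see \cite{BorweinErdelyi}).
\begin{itemize}
\item Markov: $\max_J|p'|\leq2n^2|J|^{-1}\max_J|p|$.
\item Bernstein-Walsh: $|p(z)|\leq(1+2\sqrt\theta)^{2n}\max_J|p|$ if $\operatorname{dist}(z,J)\leq\theta|J|$.
\item Remez: if $|p|\leq1$ on a subset of $J$ of measure at least $(1-\theta)|J|$, where $\theta\leq\frac14$, then $\max_J|p|\leq e^{4n\sqrt\theta}$.
\end{itemize}

\section{Interlacing and monotonicity of the zeros}\label{sec:interlace}

By Descartes' rule of signs, a nontrivial linear combination of $m$ distinct powers $x^\lambda$ has at most $m-1$ positive zeros, counted with multiplicity. If it has $m-1$, then its coefficients are nonzero and alternate in sign. In particular there is a combination that changes sign at $m-1$ prescribed points and has no other positive zeros.

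It follows that a nonzero polynomial orthogonal to $m$ powers has at least $m$ sign changes in the interior of the convex hull of the support of $\mu$. The same holds for a nonzero real analytic function and Lebesgue measure. Hence $P_\Lambda$ exists, is unique, and has $N$ simple zeros in that interior.

When $\mu$ lives on $[0,1]$ we also allow the exponent $\infty$, with any multiplicity $b$. In that case $P_\Lambda$ means $(x-1)^b$ times the polynomial for the finite exponents and the measure $(1-x)^bd\mu$. We write $Z_\Lambda(x)$ for the number of zeros of $P_\Lambda$ in $[0,x]$. The Wronskian argument below is standard for Chebyshev systems \cite{Kershaw,HVA}.

\begin{lemma}\label{lem:interlace}
\begin{itemize}
\item[\textup{(a)}] If $\Lambda'$ is $\Lambda$ with one more exponent, then $0\leq Z_{\Lambda'}-Z_\Lambda\leq1$.
\item[\textup{(b)}] $|Z_{\Lambda+1}-Z_\Lambda|\leq1$.
\item[\textup{(c)}] If $\Lambda$ and $\Lambda'$ have the same size and $\lambda_k\leq\lambda_k'$ for all $k$, then $Z_{\Lambda'}\leq Z_\Lambda$.
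\end{itemize}
\end{lemma}

\begin{proof}
Infinite exponents shared by the sets being compared can be absorbed into the measure. So let $P=P_\Lambda$ have $N$ finite exponents, and let $R$ be a monic polynomial of degree $N+1$ satisfying the same conditions \eqref{orth}. A nontrivial real combination of $P$ and $R$ has degree at most $N+1$ and at least $N$ sign changes, so it has no multiple real zero. Therefore $R'P-RP'$ has no real zero. Thus $R/P$ increases from $-\infty$ to $\infty$ on each of the $N+1$ intervals determined by the zeros of $P$. The choices $R=R_\lambda:=P_{\Lambda\cup\{\lambda\}}$, where $\lambda=\infty$ is allowed, and $R=xP_{\Lambda+1}$ give (a) and (b).

For (c) we raise the exponents one at a time, starting with the largest. It then suffices to compare $R_\lambda$ and $R_{\lambda'}$ for $\lambda<\lambda'$. By uniqueness $R_{\lambda'}-R_\lambda=cP$, and since $R_\lambda/P$ increases we need only show that $c<0$. If $\lambda'=\infty$, this follows by evaluating at $x=1$.

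Otherwise put $m_\Lambda(s)=\int P_\Lambda x^sd\mu$. For $s\notin\Lambda$, let $Q=x^s+\sum_kc_kx^{\lambda_k}$ vanish at the zeros of $P_\Lambda$. Then $m_\Lambda(s)=\int P_\Lambda Q\,d\mu$ has the sign of the coefficient of the highest power in $Q$. By Descartes' rule this is the sign of $\prod_k(s-\lambda_k)$. Now $c\,m_\Lambda(\lambda')=-m_{\Lambda\cup\{\lambda\}}(\lambda')$ gives $c<0$.
\end{proof}

If the elements of $\Lambda$ and $\Lambda'$ can be paired so that partners differ by at most an integer $A$, then the ordered lists differ by at most $A$ as well. In that case (b) and (c) give
\begin{equation}\label{shift}
 |Z_\Lambda-Z_{\Lambda'}|\leq A.
\end{equation}

\section{Relation with a log-concave ensemble}\label{sec:ensemble}

Fix $0<\varepsilon<1<K$. We treat two cases together.
\begin{itemize}
\item In the \emph{Jacobi case}, $\mu$ is regular on $\Delta=[0,1]$, $\sigma_N=\mu$, and $w_N(x)=(1-x)^b$ with $\varepsilon N\leq b\leq N$.
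\item In the \emph{Laguerre case}, $\mu$ satisfies \eqref{tail}, $\Delta=[0,\infty)$, $\sigma_N$ is the image of $e^xd\mu(x)$ under $x\mapsto x/N$, and $w_N(x)=e^{-Nx}$.
\end{itemize}
Let $n\leq N$ and $\varepsilon N\leq\lambda_1<\cdots<\lambda_n\leq KN$, and let $P$ be the polynomial for these exponents and the measure $w_Nd\sigma_N$. All estimates in this section are uniform in $n$, $b$ and the exponents. The function
\[ D(X)=\prod_{i<j}(x_j-x_i)\ \det\bigl(x_i^{\lambda_j}\bigr)_{i,j=1}^n\ \prod_{i=1}^nw_N(x_i),\qquad X\in\Delta^n, \]
is symmetric and nonnegative. Heine's formula for biorthogonal ensembles (see \cite{Kuijlaars}) says that
\begin{equation}\label{Heine}
 P(z)=\mathbb{E}\prod_{i=1}^n(z-x_i),
\end{equation}
where $x_1<\cdots<x_n$ have a law proportional to $D\,d\sigma_N^{n}$. Let $Y=(y_1<\cdots<y_n)$ maximize $D$. Note that $Y$ does not depend on $\mu$.

\begin{lemma}\label{lem:BM}
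Let $f\not\equiv0$ be obtained from $D$ by fixing all variables but one. Then the maximum points of $f$ lie in a compact subset $E$ of the interior of $\Delta$ that depends only on $\varepsilon$ and $K$, and
\[ \max_\Delta f\leq e^{o(N)}\int f\,d\sigma_N. \]
\end{lemma}

\begin{proof}
Write $x_i=e^{s_i}$. By the Harish-Chandra-Itzykson-Zuber formula \cite{IZ}, the quotient $\det(e^{\lambda_js_i})/\prod_{i<j}(s_j-s_i)$ is a positive constant times the mean of $\exp\sum_is_id_i$. Here $d_1,\ldots,d_n\in[\lambda_1,\lambda_n]$ are the diagonal entries of $U\operatorname{diag}(\lambda_j)U^*$ for a Haar unitary matrix $U$. Moreover the logarithmic derivative of $(e^s-e^{s_i})/(s-s_i)$ lies in $(0,1)$. Therefore
\begin{equation}\label{fq}
 f(e^s)=g(s)\,w_N(e^s)\prod_i(s-s_i)^2,\qquad g>0,\quad\varepsilon N\leq g'/g\leq(K+1)N,
\end{equation}
where the product is over the fixed variables. The Bernstein-Walsh inequality in the variable $s$ gives
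\[ f(x)\leq\Bigl(C(1+|\log x|)^2\max(x^\varepsilon,x^{K+1})\Bigr)^Nw_N(x)\max_{[1/4,1/2]}f. \]
The factor in front of the last maximum is less than $1$ outside a suitable set $E$.

Let $x_0\in E$ be a maximum point and normalize $f(x_0)=1$. Put $p(x)=\prod_i(x-x_i)/(x_0-x_i)$. By \eqref{fq}, the logarithmic derivative of $f/p^2$ is $\mathcal{O}(N)$ near $E$. For small $\delta>0$ we therefore have
\begin{equation}\label{pf}
 p^2\leq e^{C\delta N}f\leq e^{C\delta N}\qquad\text{on }I=[x_0-\delta,x_0+\delta],
\end{equation}
with $C$ independent of $\delta$.

In the Jacobi case it follows that $|p|\leq C(\delta)^N$ on $[0,1]$. Choose an integer $m=m(\delta)$ so that the square of $p(x)(1-(x-x_0)^2)^{mN}$ is at most $e^{-N}$ on $[0,1]\setminus I$. Applying \eqref{BM} to this polynomial gives
\[ 1\leq e^{o(N)}\left(e^{C\delta N}\int f\,d\mu+e^{-N}\right). \]

In the Laguerre case, the Remez inequality shows that $\{x\in I:|p(x)|>e^{-5\delta N}\}$ has measure at least $2\delta^3$. This set has at most $N$ components, so it contains a closed interval of length $\delta^3/N$. By \eqref{tail} that interval has $\sigma_N$-measure $e^{o(N)}$, and \eqref{pf} bounds $f$ from below on it.

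In both cases $\int f\,d\sigma_N\geq e^{-C\delta N-o(N)}$, and $\delta$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:Y}
For every $t>0$ one has $\log|P(-t)|=\sum_{i=1}^n\log(t+y_i)+o(N)$.
\end{proposition}

\begin{proof}
The function $\det(e^{\lambda_js_i})$ is log-concave on $s_1<\cdots<s_n$. Indeed, it equals
\[ e^{\lambda_1(s_1+\cdots+s_n)}\prod_{j=2}^n(\lambda_j-\lambda_1)\int_{s_1<t_1<s_2<\cdots<t_{n-1}<s_n}\det\bigl(e^{(\lambda_{j+1}-\lambda_1)t_i}\bigr)_{i,j=1}^{n-1}\,dt_1\cdots dt_{n-1}, \]
so the claim follows by induction from Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave functions are log-concave. The factors $e^{s_j}-e^{s_i}$ are log-concave too. With $c=\varepsilon/2$ we also have
\[ w_N(\sqrt{xy})^2\geq w_N(x)w_N(y)\,e^{cN(\sqrt x-\sqrt y)^2}. \]
This is clear in the Laguerre case, and in the Jacobi case it follows from $(1-\sqrt{xy})^2=(1-x)(1-y)+(\sqrt x-\sqrt y)^2$.

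For ordered $X$ put $S(X)=\sum_i(\sqrt{x_i}-\sqrt{y_i})^2$. The facts above give
\[ D(Y)^2\geq D\bigl(\sqrt{x_1y_1},\ldots,\sqrt{x_ny_n}\bigr)^2\geq D(X)D(Y)e^{cNS(X)}, \]
so that $D(X)\leq D(Y)e^{-cNS(X)}$. Applying Lemma \ref{lem:BM} to each variable in turn gives $D(Y)\leq e^{o(N^2)}\int D\,d\sigma_N^n$. Since $n!=e^{o(N^2)}$, we obtain
\[ \mathbb{E}\,e^{cNS/2}\leq e^{o(N^2)}\prod_{i=1}^n\int e^{-cN(\sqrt x-\sqrt{y_i})^2/2}\,d\sigma_N(x)\leq e^{o(N^2)}. \]
In the Laguerre case the last step uses that $y_i\in E$ and that $\sigma_N([0,x])\leq C(\delta)e^{\delta Nx}$ for every $\delta>0$. By Jensen's inequality, $\mathbb{E}\,e^{AS}\leq e^{o(N)}$ for each fixed $A>0$.

Finally, for every $\delta>0$,
\[ \left|\sum_i\log\frac{t+x_i}{t+y_i}\right|\leq\sqrt{NS/t}\leq\delta N+\frac{S}{\delta t}. \]
Hence both $\prod_i(t+x_i)/(t+y_i)$ and its reciprocal have expectation at most $e^{o(N)}$. The product of these two expectations is at least $1$, and \eqref{Heine} completes the proof.
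\end{proof}

\section{Proof of Theorems \ref{thm:J} and \ref{thm:L}}\label{sec:limit}

We start with Theorem \ref{thm:J}. The right side of \eqref{eqJ} increases strictly from $0$ to $\infty$ on $(0,1)$, and for fixed $u$ it is weakly continuous in $\rho$. So there is a unique solution $u_\rho(t)$, and it depends continuously on $\rho$. We show that $\rho_\Lambda\to\rho$ implies
\begin{equation}\label{G}
 G_\Lambda(t):=\frac1N\sum_{k=1}^N\frac{t}{t+x_{k,N}}=\frac1N\int_0^\infty\frac{t\,Z_\Lambda(x)}{(t+x)^2}\,dx\to u_\rho(t),\qquad t>0.
\end{equation}

Suppose first that $b\geq\varepsilon N$ of the $N$ exponents are infinite and that the others lie in $[\varepsilon N,KN]$. By Proposition \ref{prop:Y}, replacing $\mu$ by Lebesgue measure changes $\log|P_\Lambda(-t)|$ by $o(N)$. For Lebesgue measure, $P_\Lambda$ is a multiple of
\[ \prod_{\lambda_k<\infty}\Bigl(x\frac{d}{dx}+\lambda_k+1\Bigr)(1-x)^N=\sum_{m=0}^N\binom Nm(-x)^m\prod_{\lambda_k<\infty}(m+\lambda_k+1). \]
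Indeed, this polynomial is divisible by $(1-x)^b$, and its product with $x^{\lambda_k}$ is the derivative of a function that vanishes at $0$ and $1$.

At $x=-t$ all terms are positive. As in \cite{VAFO,VA}, the largest term shows that $\frac1N\log|P_\Lambda(-t)/P_\Lambda(-1)|\to\phi(t)-\phi(1)$, where
\[ \phi(t)=\max_{0\leq u\leq1}\left(u\log t-u\log u-(1-u)\log(1-u)+\int\log\Bigl(1+\frac u\lambda\Bigr)d\rho(\lambda)\right). \]
The expression is strictly concave in $u$ with maximum at $u_\rho(t)$, so $t\phi'(t)=u_\rho(t)$. The same limit holds for $\mu$. Since $\log|P_\Lambda(-t)|$ is convex in $\log t$, we may differentiate it, and this gives \eqref{G}.

Now let $\Lambda$ be arbitrary. Form $\Lambda'$ by adding $\lceil\varepsilon N\rceil$ to every exponent and then replacing the largest $\lceil\varepsilon N\rceil$ exponents by $\infty$. Form $\Lambda^+$ from $\Lambda'$ by raising all exponents above $KN$ to $\infty$. Form $\Lambda^-$ from $\Lambda'$ by lowering the finite exponents above $KN$ to distinct points of $(KN,KN+1)$. Lemma \ref{lem:interlace} gives
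\[ |G_\Lambda-G_{\Lambda'}|\leq2\lceil\varepsilon N\rceil/N,\qquad G_{\Lambda^+}\leq G_{\Lambda'}\leq G_{\Lambda^-}. \]
The first part applies to $\Lambda^\pm$ along every subsequence on which $\rho_{\Lambda^\pm}$ converge. As $\varepsilon\to0$ and $K\to\infty$, all these limit measures tend to $\rho$ on $[0,\infty]$. This proves \eqref{G}, and hence the weak convergence of the zeros.

The limit $\nu$ determines $u_\rho$, hence $\int d\rho(\lambda)/(u+\lambda)$ for $0<u<1$, and hence $\rho$. So if the zeros converge, then $\rho_{\Lambda_N}$ has only one limit point, and it converges by compactness. This proves Theorem \ref{thm:J}.

For Theorem \ref{thm:L} we use the scaled zeros $x_{k,N}/N$ in $G_\Lambda$, and we first take $\Lambda\subset[\varepsilon N,KN]$. Proposition \ref{prop:Y} reduces the problem to $d\mu=e^{-x}dx$. Then $e^{-x}P_\Lambda(x)$ is a multiple of
\[ \prod_{k=1}^N\Bigl(x\frac{d}{dx}+\lambda_k+1\Bigr)e^{-x}=\sum_{m=0}^\infty\frac{(-x)^m}{m!}\prod_{k=1}^N(m+\lambda_k+1). \]
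At $x=-Nt$ the terms are positive, and the ratio of consecutive terms is below $\frac12$ for $m\geq C(t)N$. So the argument above applies with
\[ \phi(t)=-t+\max_{u\geq0}\left(u\log t+u-u\log u+\int\log\Bigl(1+\frac u\lambda\Bigr)d\rho(\lambda)\right). \]
It gives $G_\Lambda(t)\to u-t$, where $u$ solves \eqref{eqL}.

For general $\Lambda$, add $\lceil\varepsilon N\rceil$ to all exponents and move those above $KN$ into $(KN,KN+1)$. For large $K$ and $N$ at most $\varepsilon N$ exponents are moved. So $G_\Lambda$ changes by at most $2\lceil\varepsilon N\rceil/N$, and we conclude as before. Finally \eqref{eqL} shows that $u-t\to1$ as $t\to\infty$, so no mass escapes to infinity. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Put $d\nu=v_r\,dx$. By \cite[Thm.~1.1]{NVA} this is the limit in Theorem \ref{thm:J} for diagonal multi-indices, so regularity is sufficient.

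For the converse we may assume that $\mu$ is a probability measure. Let $P_N$ belong to the exponents $0,\frac1r,\ldots,\frac{N-1}r$. By \eqref{shift} and Lemma \ref{lem:interlace}(a), its zeros $x_1<\cdots<x_N$ also have the limit distribution $\nu$. Put
\[ Q_N(x)=\prod_{j=1}^N\bigl(x^{1/r}-x_j^{1/r}\bigr),\qquad\mathcal{K}(x,y)=\log|x-y|+\log\bigl|x^{1/r}-y^{1/r}\bigr|, \]
so that $P_NQ_N=\exp\sum_j\mathcal{K}(\cdot,x_j)$. This is the kernel of \cite{LSS,BLTW}. The function $V(x)=\int\mathcal{K}(x,y)\,d\nu(y)$ is continuous on $[0,1]$, by the bound on $v_r$.

\medskip\noindent\emph{Step 1: $V$ is a constant $V_0$.} In this step only, form $P_N$ and $Q_N$ with Lebesgue measure. Given $x\in(0,1)$, choose consecutive zeros $x_i,x_{i+1}$ that tend to $x$. Let $f$ be $P_NQ_N$ with the two corresponding factors of $Q_N$ removed. Then $\int_0^1f=0$, $f$ is negative only on $(x_i,x_{i+1})$, and $|f|\geq P_NQ_N$. Since $\mathcal{K}$ is upper semicontinuous,
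\[ \frac12\int_0^1P_NQ_N\,dy\leq\max_{[x_i,x_{i+1}]}|f|\leq e^{NV(x)+o(N)}. \]
By Jensen's inequality the left side is at least $\exp\bigl(N|I|^{-1}\int_IV+o(N)\bigr)$ for every interval $I\subset[0,1]$. Hence $V(x)\geq\max V$.

\medskip\noindent\emph{Step 2: the numbers $h_N=\int P_NQ_N\,d\mu$ satisfy $h_N\geq e^{NV_0-o(N)}$.} We follow the argument for $r=1$ in \cite{Simon}. Suppose that $h_N\leq e^{N(V_0-2\delta)}$ along a subsequence, with $\delta>0$. Then the sum of $e^{-N(V_0-\delta)}P_NQ_N$ over this subsequence is $\mu$-integrable. So along it $\limsup\frac1N\log(P_NQ_N)\leq V_0-\delta$ holds $\mu$-almost everywhere.

By the lower envelope theorem \cite[Thm.~I.6.9]{SaffTotik}, along the same subsequence $\limsup\frac1N\log|P_N(x)|=\int\log|x-y|\,d\nu(y)$ outside a set of capacity zero. For $x>0$ the function $\mathcal{K}(x,y)-2\log|x-y|$ is continuous in $y\in[0,1]$. Therefore $\limsup\frac1N\log(P_NQ_N)=V_0$ outside a set of capacity zero. So $\mu$ is carried by such a set, contrary to the hypothesis.

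\medskip\noindent\emph{Step 3: many configurations have almost extremal energy.} From now on $X=(x_1<\cdots<x_N)$ is a variable configuration in $[0,1]$, and $\mathcal{E}(X)=\sum_{i<j}\mathcal{K}(x_i,x_j)$. Since $h_N=\int P_Nx^{N/r}d\mu$, Andr\'eief's identity gives
\begin{equation}\label{partition}
 \int e^{\mathcal{E}}\,d\mu^N=\det\left(\int x^{i+j/r}d\mu\right)_{i,j=0}^{N-1}=h_0\cdots h_{N-1}\geq e^{V_0N^2/2-o(N^2)}.
\end{equation}
If the empirical measures of a sequence of configurations tend to $\omega$, then upper semicontinuity gives $\limsup2N^{-2}\mathcal{E}\leq\iint\mathcal{K}\,d\omega\,d\omega$. When this double integral is finite, it equals $V_0+\iint\mathcal{K}\,d(\omega-\nu)\,d(\omega-\nu)$ by Step 1. This is less than $V_0$ unless $\omega=\nu$, because a nonzero difference of two such probability measures has positive logarithmic energy \cite[Lemma I.1.8]{SaffTotik}.

Thus $\max\mathcal{E}\leq V_0N^2/2+o(N^2)$. By \eqref{partition} there are sets $A_N$ of configurations with $\mu^N(A_N)\geq e^{-o(N^2)}$ on which $\mathcal{E}\geq V_0N^2/2-o(N^2)$. Every sequence of configurations taken from the $A_N$ has the limit distribution $\nu$. The kernel $\mathcal{K}(x,y)+\log^+(\varepsilon/|x-y|)$ is also upper semicontinuous, so such a sequence satisfies
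\begin{equation}\label{close}
 \limsup_{N\to\infty}\frac2{N^2}\sum_{i<j}\log^+\frac{\varepsilon}{|x_i-x_j|}\leq\iint\log^+\frac{\varepsilon}{|x-y|}\,d\nu(x)\,d\nu(y).
\end{equation}
The right side tends to $0$ with $\varepsilon$.

\medskip\noindent\emph{Step 4: thinning.} Let $\omega$ be a probability measure with bounded density and compact support in $(0,1)$. Then $\omega\leq q\nu$ for some integer $q$. Take $N=qM$. For $1\leq j\leq M$ choose $\xi_j$ with $\omega([0,\xi_j])=j/M$, and put $i_j=\lceil N\nu([0,\xi_j])\rceil$. These indices increase strictly, and for $X\in A_N$ the points $x_{i_1},\ldots,x_{i_M}$ have the limit distribution $\omega$. The Hankel determinant of $\mu$ satisfies
\[ \pi_0\cdots\pi_{M-1}=\int_{y_1<\cdots<y_M}\prod_{j<l}(y_l-y_j)^2\,d\mu^M\geq\mu^N(A_N)\inf_{X\in A_N}\prod_{j<l}(x_{i_l}-x_{i_j})^2. \]
Write $\log|x-y|=\log\max(|x-y|,\varepsilon)-\log^+(\varepsilon/|x-y|)$, use \eqref{close}, and let $\varepsilon\to0$. This gives
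\[ \liminf_{M\to\infty}\frac1{M^2}\log(\pi_0\cdots\pi_{M-1})\geq\iint\log|x-y|\,d\omega(x)\,d\omega(y). \]
Letting $\omega$ approach the arcsine distribution, we see that the lower limit is at least $-\log4$.

Multiplication by a monic Chebyshev polynomial gives $\pi_{m+j}\leq4\cdot16^{-j}\pi_m$. If $\mu$ were not regular, we would therefore have $\pi_m\leq e^{-\delta m}16^{-m}$ for some $\delta>0$ and infinitely many $m$. For these $m$,
\[ \pi_0\cdots\pi_{2m-1}\leq4^{2m}e^{-\delta m^2}16^{-m(2m-1)}, \]
which contradicts the lower bound for $M=2m$. \qed

\section{Orthogonality with varying weights}\label{sec:chain}

From here on we assume (J) or (L). Put $\gamma=1+1/r$ and fix an integer $L\geq\kappa+5$. In this section we suppose that
\begin{equation}\label{special}
 \alpha_j=j\gamma,\qquad n_j\geq n_{j+1}+L,\qquad1\leq j\leq r,
\end{equation}
where $n_{r+1}=0$. Let $N_k=n_k+\cdots+n_r$. We write $A\preceq B$ if $A\leq N^CB$ with $C$ depending only on $\mu$, $\kappa$ and $r$.

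For a polynomial $P=\prod_i(x-x_i)$ we put $P^*=\prod_i(x+x_i)$. We also put $P_{r+1}^*=1$, and
\[ P_0^*=1,\ \Delta_1=[0,1]\ \text{ under (J)},\qquad P_0^*=e^x,\ \Delta_1=[0,\infty)\ \text{ under (L)}. \]
Let $d\sigma_1=x^\gamma P_0^*\,d\mu$. For $k\geq2$ we will use measures $\sigma_k$ on $\Delta_k=[0,\infty)$ whose densities lie between $\min(1,x)^2$ and $\max(1,x)^2$. All these measures satisfy
\begin{equation}\label{lower}
 \sigma_k([x,x+h])\geq c\Bigl(\frac h{1+x}\Bigr)^{\kappa+3},\qquad[x,x+h]\subset\Delta_k,\quad h\leq1,
\end{equation}
\begin{equation}\label{upper}
 \sigma_k([0,\xi])\leq C\xi(1+\xi)^{\kappa+2},\qquad\int_\xi^\infty x^{1-L}\,d\sigma_k\leq\frac C\xi\quad(\xi\geq1).
\end{equation}
Let $f$ be a polynomial of degree at most $2rN$ in $x^{1/r}$, and let $J\subset\Delta_k$ be an interval with $1\preceq|J|$ and $\max J\preceq1$. By Markov's inequality in the variable $x^{1/r}$, we have $|f|\geq\frac12\max_J|f|$ on a subinterval of length $\succeq1$. So \eqref{lower} gives
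\begin{equation}\label{Nik}
 \max_J|f|\preceq\int_J|f|\,d\sigma_k.
\end{equation}

The next lemma adapts the usual construction for Nikishin systems \cite{GRS} to our weights.

\begin{lemma}\label{lem:chain}
There are measures $\sigma_2,\ldots,\sigma_r$ as above and monic polynomials $P_1=P_{\vec n},P_2,\ldots,P_r$, where $P_k$ has degree $N_k$ and simple zeros in the interior of $\Delta_k$, such that for $1\leq k\leq r$
\begin{equation}\label{multi}
 \int P_k(x)\,x^{i+\alpha_j-\alpha_k}\,\frac{d\sigma_k(x)}{P_{k-1}^*(x)}=0,\qquad0\leq i<n_j,\quad k\leq j\leq r,
\end{equation}
and, with $W_k=1/(P_{k-1}^*P_{k+1}^*)$,
\begin{equation}\label{full}
 \int P_k(x)\,x^i\,W_k(x)\,d\sigma_k(x)=0,\qquad0\leq i<N_k.
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$, \eqref{multi} is the definition of $P_{\vec n}$. For $k=r$ the two assertions coincide. So assume \eqref{multi} for some $k<r$, and put $d\tau=d\sigma_k/P_{k-1}^*$. The powers $x^s$ with $0\leq s\leq N_k+n_k$ are $\tau$-integrable; for $k\geq2$ this follows from \eqref{upper} and $N_k+n_k\leq N_{k-1}-L$. Define
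\[ \Psi(t)=\int\frac{P_k(x)}{t+x}\,d\tau(x)=(-t)^{-m}\int\frac{x^mP_k(x)}{t+x}\,d\tau(x),\qquad t>0,\quad0\leq m\leq n_k. \]
The second equality follows from \eqref{multi} with $j=k$.

Let $s=i+\alpha_j-\alpha_k$ with $j>k$ and $0\leq i<n_j$. By \eqref{special}, $s$ is not an integer and $0<s<n_k$. Taking $m=\lceil s\rceil$ and using Fubini's theorem, we find
\begin{equation}\label{Psi}
 \int_0^\infty t^s\Psi(t)\,dt=\text{const}\cdot\int x^sP_k(x)\,d\tau(x)=0.
\end{equation}
The function $\Psi$ is the Stieltjes transform of a nonzero measure, so it is not identically zero. By \eqref{Psi} it has at least $N_{k+1}$ distinct positive zeros $y_l$. Let $P_{k+1}$ be the monic polynomial with $N_{k+1}$ of them as its zeros.

Then $P_k\,d\tau$ annihilates the functions $1/(x+y_l)$ and the polynomials of degree less than $n_k$. By partial fractions this is \eqref{full}. Using \eqref{full} twice, we get
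\[ \Psi(t)=P_{k+1}^*(-t)\int\frac{P_kW_k\,d\sigma_k}{t+x}=\pm\frac{P_{k+1}(t)}{P_k^*(t)}H(t),\qquad H(t)=\int\frac{P_k^2W_k\,d\sigma_k}{t+x}. \]
Put $d\sigma_{k+1}=t^\gamma H(t)\,dt/H(1)$. Since $H$ decreases and $tH$ increases, this density has the required bounds. Now \eqref{Psi} becomes \eqref{multi} for $k+1$.
\end{proof}

\begin{lemma}\label{lem:range}
Every zero $\xi$ of every $P_k$ satisfies $1\preceq\xi\preceq1$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $Q$ be a nontrivial combination of the $N_k$ powers in \eqref{multi} that vanishes at all zeros of $P_k$ except $\xi$. Then $f=P_kQ$ is a polynomial in $x^{1/r}$, its powers of $x$ do not exceed $N_k+n_k$, and it changes sign only at $\xi$. With $d\tau=d\sigma_k/P_{k-1}^*$, \eqref{multi} gives
\[ S:=\int_0^\xi|f|\,d\tau=\int_\xi^\infty|f|\,d\tau>0. \]
By induction there is a $\delta\leq1$ with $1\preceq\delta$ such that $P_{k-1}^*$ varies by a bounded factor on $[0,\delta]$. If $\xi<\delta$, then \eqref{upper} and \eqref{Nik} give
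\[ S\preceq\xi\max_{[0,\delta]}|f|/P_{k-1}^*(0)\preceq\xi S. \]
This proves the lower bound.

For the upper bound, first let $k\geq2$. By induction there is a $T$ with $1\leq T\preceq1$ such that $1\leq x^{-N_{k-1}}P_{k-1}^*(x)\leq e$ for $x\geq T$. The function $g=x^{L-N_{k-1}}f$ is a polynomial of degree at most $rN$ in $y=x^{-1/r}$. By Markov's inequality on $[0,T^{-1/r}]$, we have $|g|\geq\frac12\sup_{x\geq T}|g|$ on a $y$-interval of length $\succeq1$. Its upper half corresponds to an $x$-interval $J$ with $1\preceq|J|$ and $\max J\preceq1$. So $\sup_{x\geq T}|g|\preceq S$ by \eqref{lower}. If $\xi>T$, then \eqref{upper} gives $S\preceq S/\xi$, as required.

For $k=1$ only (L) needs an argument. By \eqref{Nik} and the Bernstein-Walsh inequality, $|f(x)|\preceq(Cx)^{2N}S$ for $x\geq1$. If $\xi\geq1$, this gives $1\preceq\int_\xi^\infty(Cx)^{2N}e^{-x}d\sigma_1$, which forces $\xi\preceq1$.
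\end{proof}

Next we show that $P_k^2W_k$ has the same amplitude near all of its zeros, up to powers of $N$. Comparing the integral over one gap with the integral over its complement is a device from the classical theory \cite{ErdosTuran}.

\begin{lemma}\label{lem:amp}
Let $x_1<\cdots<x_d$ be the zeros of $P_k$ and let $M_k=\sup_{\Delta_k}P_k^2W_k$. Then
\[ 1\preceq x_{j+1}-x_j\quad(1\leq j<d),\qquad M_k\preceq P_k'(x_j)^2W_k(x_j)\quad(1\leq j\leq d). \]
\end{lemma}

\begin{proof}
We drop the index $k$. By Lemma \ref{lem:range} there is a $\delta\leq1$ with $1\preceq\delta$ such that $W$ varies by a bounded factor on subintervals of $\Delta$ of length $\delta$.

If $\Delta=[0,1]$, put $T=1$. Otherwise there is a $T$ with $\max(1,x_d)<T\preceq1$ such that $x^{L-1}P^2W$ decreases for $x\geq T$. To see this, let $R$ bound the zeros of $P_1,\ldots,P_r$ and take $x\geq2R$. Then $x$ times the logarithmic derivative of this function is at most $L-1+n_k-n_{k-1}+6NR/x$ if $k\geq2$, and at most $L-1+4N-x$ if $k=1$. So $M$ is attained in $[0,T]$, and \eqref{Nik} gives $M\preceq\int_0^TP^2W\,d\sigma$.

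The zeros divide $\Delta$ into intervals $I_0,\ldots,I_d$. Put $\ell_j(x)=|x-x_j|$ for $1\leq j\leq d$ and $\ell_0=\ell_{d+1}=1$, and let $f_j=P^2/(\ell_j\ell_{j+1})$. By \eqref{full},
\begin{equation}\label{half}
 \int_{I_j}f_jW\,d\sigma=\frac12\int_\Delta f_jW\,d\sigma\succeq M,\qquad0\leq j\leq d.
\end{equation}
Suppose that $1\leq j<d$ and $|I_j|<\delta$, and enclose $I_j$ in an interval $J\subset\Delta$ of length $\delta$. The function $f_j$ is the absolute value of a polynomial that vanishes at $x_j$. So Markov's inequality gives $\max_{I_j}f_j\preceq|I_j|\max_Jf_j$. By \eqref{upper} and \eqref{Nik}, the left side of \eqref{half} is then $\preceq|I_j|\int_Jf_jW\,d\sigma$. Hence $1\preceq|I_j|$.

By \eqref{half} and \eqref{upper} there are points $t_j\in I_j\cap[0,T]$ with $f_j(t_j)W(t_j)\succeq M$. For $j=d$ we use here that $x^{L-1}f_dW$ decreases beyond $T$. For $1\leq j\leq d$ consider
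\[ \psi_j=\frac{P^2W}{\ell_{j-1}\ell_j^2\ell_{j+1}}, \]
in which the zero at $x_j$ has been cancelled. On $[t_{j-1},t_j]$ its logarithm is a concave function of $s=\log x$. Indeed, for $y>0$ the functions $\log|e^s-y|$, $-\log(e^s+y)$ and $-e^s$ are concave on every interval on which they are finite. Therefore
\begin{equation}\label{psi}
 \psi_j(x)\geq T^{-2}\min\bigl(f_{j-1}(t_{j-1})W(t_{j-1}),\,f_j(t_j)W(t_j)\bigr),\qquad t_{j-1}\leq x\leq t_j.
\end{equation}
Taking $x=x_j$ and using the separation of the zeros completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

The plan is to compare $\vec n$ with $m\vec n$, uniformly in $m$, and then let $m\to\infty$. Assume \eqref{special} for the moment. Let $\widetilde\mu$ satisfy the same condition as $\mu$, with the same $\kappa$, and let $m\geq1$ be an integer. Let $\widetilde P_k,\widetilde W_k,\widetilde M_k$ belong to $\widetilde\mu$ and $m\vec n$. Under (L) we divide the zeros of all $\widetilde P_k$ by $m$ and take $\widetilde P_0^*=e^{mx}$. Lemmas \ref{lem:range} and \ref{lem:amp} hold for these objects with $mN$ in place of $N$, because the scaling only introduces powers of $m$. Put
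\[ u_k=\log|P_k|-\frac1m\log|\widetilde P_k|\quad(1\leq k\leq r),\qquad u_0=u_{r+1}=0. \]

The following lemma combines Blatt's use of a lower bound for the derivative at the zeros \cite{Blatt} with a maximum principle along the chain $P_1,\ldots,P_r$. The latter is in the spirit of \cite{Aptekarev}, but it needs no gap between the intervals.

\begin{lemma}\label{lem:compare}
There are constants $B\geq3$ and $C$, independent of $\vec n$ and $m$, such that $|u_k(z)|\leq C\log N$ whenever $\operatorname{dist}(z,[0,\infty))\geq N^{-B}$.
\end{lemma}

\begin{proof}
Put $\Phi_k=\log\bigl(|P_k^2W_k|/M_k\bigr)$ and $\widetilde\Phi_k=\frac1m\log\bigl(|\widetilde P_k^2\widetilde W_k|/\widetilde M_k\bigr)$. There are real constants $c_k$ such that
\begin{equation}\label{Phi}
 \Phi_k(z)-\widetilde\Phi_k(z)=2u_k(z)-u_{k-1}(-z)-u_{k+1}(-z)-c_k.
\end{equation}
We first show that
\begin{equation}\label{above}
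 \Phi_k(z),\ \widetilde\Phi_k(z)\leq C\qquad\text{if }|z-x|\leq N^{-3}\min(1,x)\text{ for some }x\in\Delta_k\setminus\{0\}.
\end{equation}
Let $\delta=\min(1,x)/N$. On the disc of radius $\delta$ about $x$ we have $|\widetilde W_k'/\widetilde W_k|\leq m+4mN/x$, so $\log|\widetilde W_k|$ varies by $\mathcal{O}(m)$ there. The Bernstein-Walsh inequality with $\theta=N^{-2}$ gives $|\widetilde P_k(z)|\leq e^{4m}\max_{[x-\delta,x]}|\widetilde P_k|$. This proves \eqref{above} for $\widetilde\Phi_k$, and the proof for $\Phi_k$ is the same.

Let $\mathcal{D}_k$ be the union of the open discs of radius $N^{-B}$ about the zeros of $P_k$. Define $\widetilde{\mathcal{D}}_k$ likewise for $\widetilde P_k$, with radius $(mN)^{-B}$. By Lemmas \ref{lem:range} and \ref{lem:amp} we can choose $B$ so that $N^{3-B}$ is at most $1$, at most every zero of $P_k$, and at most every gap between them. We require the same of $(mN)^{3-B}$ for $\widetilde P_k$. Then all discs lie in the right half-plane, and \eqref{above} holds on their boundaries.

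On the circle about a zero $x_j$ of $P_k$ we have $|P_k(z)|\geq cN^{-B}|P_k'(x_j)|$ and $|W_k(z)|\geq cW_k(x_j)$, and similarly for $\widetilde P_k$. So Lemma \ref{lem:amp} gives
\begin{equation}\label{below}
 \Phi_k\geq-C\log N\ \text{ on }\partial\mathcal{D}_k,\qquad\widetilde\Phi_k\geq-C\frac{\log mN}m\geq-C\log N\ \text{ on }\partial\widetilde{\mathcal{D}}_k.
\end{equation}

Let $a_k$ be the supremum of $u_k$ outside $\widetilde{\mathcal{D}}_k$ and let $b_k$ be the supremum of $-u_k$ outside $\mathcal{D}_k$. Both are taken to be $0$ for $k=0$ and $k=r+1$. Outside $\widetilde{\mathcal{D}}_k$ the function $u_k$ is subharmonic, also at $\infty$, where it vanishes. Hence $a_k\geq0$, and $a_k=u_k(z)$ for some $z\in\partial\widetilde{\mathcal{D}}_k$. The point $-z$ lies in no disc, so \eqref{Phi}--\eqref{below} give
\[ 2a_k\leq a_{k-1}+a_{k+1}+c_k+C\log N. \]
In the same way $b_k\geq0$ and $2b_k\leq b_{k-1}+b_{k+1}-c_k+C\log N$. When we add the two inequalities, the unknown $c_k$ cancels. The sequence $a_k+b_k-Ck(r+1-k)\log N$ is therefore convex in $k$. It vanishes at $k=0$ and $k=r+1$, so it is nonpositive, and the lemma follows.
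\end{proof}

We now prove Theorem \ref{thm:rate}. By Theorems \ref{thm:J} and \ref{thm:L}, $F_{\vec n}(x)$ is the weak limit as $m\to\infty$ of $\frac1mZ_{m\vec n}(x)$ under (J), and of $\frac1mZ_{m\vec n}(mx)$ under (L). So Lemma \ref{lem:interlace}(a) shows that increasing one $n_j$ by $1$ changes both $Z_{\vec n}$ and $F_{\vec n}$ by at most $1$.

Order the indices so that $n_1\geq\cdots\geq n_r$. Replace $n_j$ by $n_j+(r+1-j)L$, and then replace $\alpha_j$ by $j\gamma$. By the last remark and \eqref{shift}, this changes $Z_{\vec n}-F_{\vec n}$ by at most $C+\max_j\alpha_j$. So we may assume \eqref{special}. Write $Z=Z_{\vec n}$, $F=F_{\vec n}$ and $\eta=2N^{-B}$.

Apply Lemma \ref{lem:compare} with $\widetilde\mu=\mu$. Since $u_1$ is harmonic in the upper half-plane, $|\nabla u_1(z)|\leq C\log N/\operatorname{Im}z$ for $\operatorname{Im}z\geq\eta$. Letting $m\to\infty$ gives
\begin{equation}\label{local}
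 \left|\int\frac{d(Z-F)(t)}{z-t}\right|\leq\frac{C\log N}{\operatorname{Im}z},\qquad\operatorname{Im}z\geq\eta.
\end{equation}
Define
\[ \widehat F(z)=N-\frac1\pi\int\arg(z-t)\,dF(t),\qquad0<\arg(z-t)<\pi, \]
and define $\widehat Z$ in the same way. Let $T$ be larger than all zeros of $P_1$, with $1\leq T\preceq1$. At $-1+i\eta$ both $\widehat F$ and $\widehat Z$ lie in $[0,1]$. Integrating \eqref{local} along the polygon with vertices $-1+i\eta$, $-1+iT$, $x+iT$ and $x+i\eta$, we obtain
\[ |\widehat Z(x+i\eta)-\widehat F(x+i\eta)|\leq C\log N\Bigl(1+\log\frac T\eta\Bigr)\leq C(\log N)^2,\qquad-1\leq x\leq T+1. \]
If $|x-t|\geq N\eta$, then $\arg(x+i\eta-t)$ is within $1/N$ of $0$ or $\pi$. Hence
\[ F(x-N\eta)-1\leq\widehat F(x+i\eta)\leq F(x+N\eta)+1, \]
and likewise for $Z$. For $0\leq x\leq T$ it follows that
\[ Z(x-2N\eta)-C(\log N)^2\leq F(x)\leq Z(x+2N\eta)+C(\log N)^2. \]
By the choice of $B$ the zeros are more than $2N\eta$ apart, so $|Z(x\pm2N\eta)-Z(x)|\leq1$. For $x>T$ we use $F(T)\leq F(x)\leq N=Z(x)=Z(T)$. \qed

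\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We compare $\mu$ with Lebesgue measure $\widetilde\mu$, taking $m=1$ and $\kappa=a+1$. The reduction in Section \ref{sec:rate} lets us assume \eqref{special}, at a cost that is bounded in $n$. We drop the index $1$ from $P$, $W$ and $\sigma$. Implied constants in this section may depend on $a$. With $\eta=N^{-3}$ put
\[ A(x)=\log\frac{|P(x+i\eta)|^2W(x)}{\int P^2W\,d\sigma}, \]
and define $\widetilde A$ in the same way for $\widetilde\mu$.

Let $\frac14\leq x\leq\frac12$ and $J=[x-\frac1N,x]$. The inequalities of Bernstein-Walsh and Markov give $|P(x+i\eta)|^2\leq CN^3\int_JP^2\,dx$, and $W$ varies by a bounded factor on $J$. Hence
\begin{equation}\label{Aup}
 A(x)\leq3\log N+\mathcal{O}(1).
\end{equation}
For $\widetilde A$ this bound holds on all of $[\frac14,\frac34]$.

For a lower bound we return to the proof of Lemma \ref{lem:amp}, where now $T=1$. Since $f_j\geq P^2$ and $\sigma\leq\mu$, \eqref{half} allows us to choose $t_j$ with $f_j(t_j)W(t_j)\geq\int P^2W\,d\sigma/(2\mu(I_j))$. Moreover $|P(x+i\eta)|^2W(x)\geq\eta^4\psi_j(x)$. So \eqref{psi} gives
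\begin{equation}\label{Alow}
 A(x)\geq-12\log N-\log\bigl(2\mu(I_{j-1}\cup I_j)\bigr),\qquad t_{j-1}\leq x\leq t_j.
\end{equation}
In the same way $\widetilde A\geq-12\log N-\log2$ on $[\frac14,\frac34]$ for large $N$.

By Theorem \ref{thm:rate} and the positivity of $v_r$, the intervals $I_j$ near $\frac12$ have length $\mathcal{O}((\log N)^2/N)$. Put $y_1=N^{-1/2}$ and $y_2=N^{-1/4}$, and let $y_1\leq s\leq y_2$. For $x=\frac12+s$ and large $N$, the set $I_{j-1}\cup I_j$ in \eqref{Alow} lies in $[\frac12,\frac12+2s]$, so its $\mu$-measure is at most $N^{-a/4}$. Combining this with \eqref{Aup} and the bounds for $\widetilde A$, we get
\[ (A-\widetilde A)(\tfrac12+s)-(A-\widetilde A)(\tfrac12-s)\geq\Bigl(\frac a4-30\Bigr)\log N-\mathcal{O}(1). \]
Now $(A-\widetilde A)(x)=2u_1(x+i\eta)-u_2(-x)+\text{const}$. By Lemma \ref{lem:compare} the gradient of $u_2$ is $\mathcal{O}(\log N)$ near $-\frac12$. So for large $N$ the function $\chi(s)=u_1(\frac12+s+i\eta)-u_1(\frac12-s+i\eta)$ satisfies
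\[ \chi(s)\geq\Bigl(\frac a8-16\Bigr)\log N,\qquad y_1\leq s\leq y_2. \]
The same lemma gives $\chi(s)=\mathcal{O}(\log N)$ for all $s$.

In the upper half-plane write $\log(P/\widetilde P)=u_1+iv$, with the branch that vanishes at $\infty$. Integration by parts gives $|v|\leq\pi\sup|Z-\widetilde Z|$, where $Z$ and $\widetilde Z$ count the zeros of $P$ and $\widetilde P$. The conjugate Poisson formula in the half-plane $\operatorname{Im}z>\eta$ gives
\[ v(\tfrac12+i\eta+iy_2)-v(\tfrac12+i\eta+iy_1)=\frac1\pi\int_0^\infty\left(\frac s{s^2+y_1^2}-\frac s{s^2+y_2^2}\right)\chi(s)\,ds. \]
The kernel is positive and has integral $\frac14\log N$, of which at most $\log2$ comes from outside $[y_1,y_2]$. Therefore
\[ 2\pi^2\sup|Z-\widetilde Z|\geq\Bigl(\frac a{32}-4\Bigr)(\log N)^2-\mathcal{O}(\log N). \]
Theorem \ref{thm:rate} for Lebesgue measure gives $|\widetilde Z-F_{\vec n}|\leq C_0(\log N)^2$, with $C_0$ depending only on $r$. The theorem follows as soon as $a/32-4>2\pi^2C_0$. \qed

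\section{Concluding remarks}\label{sec:remarks}

The capacity condition in Theorem \ref{thm:converse} is needed, as it is for $r=1$. Take distinct points $\xi_k\in(0,1)$ with asymptotic density $v_r$, and let $\mu=\sum_k\varepsilon_k\delta_{\xi_k}$. If the $\varepsilon_k$ decrease fast enough, then the zeros of $P_{n\vec1}$ are within $1/n$ of $\xi_1,\ldots,\xi_{rn}$, so they have the density $v_r$. But $\pi_n\leq\sum_{k>n}\varepsilon_k$, so $\mu$ is not regular.

Two questions are not settled here. First, Theorem \ref{thm:sharp} shows that $(\log N)^2$ is the exact order for the class (J), but it does not say this for smooth weights, and we give no lower bound under (L). Second, Theorems \ref{thm:J} and \ref{thm:L} allow arbitrary exponents, whereas Theorem \ref{thm:rate} gives no rate when $r$ grows or when the $\alpha_j$ are of order $N$. When there are large gaps between the blocks of exponents, Lemma \ref{lem:chain} is no longer available, and a rate in that range seems to need another method.

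\end{document}
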